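\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,times,hyperref}
\usepackage[margin=1.25in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vol}{\operatorname{vol}}

\title[Closed Geodesics and Volume]{Closed Geodesics Can Avoid Almost All of the Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a closed manifold of dimension $n\geq2$. When $n=2$, the closed geodesics of a generic metric are known to equidistribute. We show that every such $M$ carries a smooth metric for which they do not. For $n\geq 4$ the failure can be arbitrarily close to total: for each $\varepsilon>0$ there are a metric on $M$ and an open set $U$ with
$$
\vol(U)\geq(1-\varepsilon)\vol(M)
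$$
such that every closed geodesic spends at most the fraction $\varepsilon$ of its length in $U$. On $S^1\times S^{n-1}$ the metric can be taken real analytic.
\end{abstract}

\maketitle

\section{Introduction}

Given a closed Riemannian manifold $M$ and a unit speed geodesic $\gamma:[0,\ell]\to M$ with $\ell>0$, define a probability measure on $M$ by
$$
\mu_\gamma(U)=\frac1\ell\,\bigl|\{t\in[0,\ell]\mid\gamma(t)\in U\}\bigr|.
$$
We say that the closed geodesics of $M$ {\em equidistribute} if the normalized volume measure is a weak limit of convex combinations of measures $\mu_\gamma$ with $\gamma$ closed. Both the geodesics and their weights may be chosen freely, so this is a weak requirement. We ask whether it holds for every metric and, if it does not, how much of the volume the closed geodesics must detect.

Throughout, $M$ is a closed connected manifold of dimension $n$, and all metrics are smooth. Our main result is the following.

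\begin{thm}\label{main}
Let $n\geq4$, let $g_0$ be a metric on $M$, let $B\subset M$ be a non-empty open set, and let $\varepsilon>0$. Then there are a metric $g$ that equals $g_0$ outside $B$ and an open set $U\subset B$ such that
$$
\vol_g(U)\geq(1-\varepsilon)\vol_g(M)
\qquad\text{and}\qquad
\mu_\gamma(U)\leq\varepsilon
$$
for every closed geodesic $\gamma$ of $g$. The second inequality also holds for every geodesic with both endpoints outside $B$. In particular, it holds for all orthogonal geodesic chords of all closed submanifolds disjoint from $B$.
\end{thm}

\noindent
Note that there is no restriction on the length or the Morse index of $\gamma$. The substance of the theorem is the statement about closed geodesics. By invariance of the Liouville measure, most geodesics spend most of their time in $U$, and the task is to prevent all of these from closing up.

A definite failure occurs already on surfaces.

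\begin{thm}\label{low}
Let $n\geq2$. Then there are a metric $g$ on $M$ and an open set $U\subset M$ such that $\vol_g(U)\geq\frac23\vol_g(M)$ and $\mu_\gamma(U)\leq\frac12$ for every closed geodesic $\gamma$ of $g$.
\end{thm}

\noindent
An upper bound on the mass of an open set passes to convex combinations and to weak limits. Hence the closed geodesics do not equidistribute for the metrics of Theorem \ref{low}, nor for those of Theorem \ref{main} with $\varepsilon<\frac12$.

\subsection{Background and Motivation}

M. Gromov asked whether the length of a shortest closed geodesic is controlled by the volume alone \cite{gromov}. The same question can be asked for the diameter, and for orthogonal geodesic chords. I. Beach, H. Contreras-Peruyero, E. Griffin, R. Rotman, and C. Searle \cite{bcgrs} bound the length of such a chord under a quantitative hypothesis on the shortening of based loops. If reflections are allowed, no hypothesis is needed: K. Irie \cite{iriebilliard} proved that a compact $n$-manifold with boundary and inradius $r$ has a billiard trajectory of length at most $2nr$ that is orthogonal to the boundary at both ends.

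A classical way to compare lengths with volume is to average over a family of curves that fills the manifold evenly. This leads to the question of how closed geodesics are distributed. In \cite{iriedense}, Irie proved that their union is dense for a generic metric on a closed surface. X. Li and B. Staffa \cite{listaffa} proved generic equidistribution on surfaces, following the work of F. Marques, A. Neves, and A. Song on minimal hypersurfaces \cite{mns}. Recently, X. Li and Y. Li \cite{lili} obtained generic equidistribution in the unit tangent bundle of a surface, within every conformal class. In higher dimensions, Y. Liokumovich and Staffa \cite{ls} proved generic density for stationary geodesic nets. Theorem \ref{low} shows that genericity cannot be removed from the equidistribution theorems of \cite{listaffa} and \cite{lili} on any surface.

The closest earlier result in the negative direction that we know is due to A. Weinstein \cite{weinstein}, who showed that the tangent vectors of closed geodesics need not be dense in the unit tangent bundle. This does not by itself prevent equidistribution in $M$, since many invariant measures can have the same projection to $M$. The proof of Theorem \ref{low} uses the classical source of such examples, a band of constant curvature with irrational rotation angle (see also Chapter 4 of \cite{besse}). We add an estimate for the geodesics that cross the band.

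Theorem \ref{main} uses a different construction. The use of an irrational rotation to keep geodesics from closing is familiar from the Finsler examples of A. Katok \cite{katok}, and geodesics that close up only after applying an isometry were studied by K. Grove \cite{grove}. Here the rotation is the monodromy of a mapping torus. This leaves a warping function, and with it the volume, completely free.

Our arguments are elementary, and they fall short of two harder problems. They neither prove nor refute a curvature-free bound for the length of a shortest closed geodesic or orthogonal chord. They also do not decide whether the union of the closed geodesics is dense in every closed Riemannian manifold, because closed geodesics may still cross our set $U$ briefly.

\subsection{Outline of Proof of Theorem \ref{main}}

We place a solid torus $S^1\times D^{n-1}$ in $B$, obtained by gluing the ends of $[0,1]\times D^{n-1}$ by an irrational rotation. The length of the circle factor is an arbitrary function of the radius. We make it enormous on a thin shell, which then carries almost all of the volume.

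The projection of a geodesic to the disk moves under a central force, so it stays in a plane. If a closed geodesic remains in the solid torus, this plane contains an orbit of a power of the rotation. When $n\geq4$, that confines the geodesic to a set of measure zero. Every other closed geodesic leaves the solid torus. On each passage it crosses the shell at most twice, and conservation of momentum forces it to do so quickly.

\subsection{Organization}

In Section \ref{sec:model}, we construct the model metrics and locate their closed geodesics. Section \ref{sec:proofs} contains the crossing estimate and the proofs of Theorems \ref{main} and \ref{low}. In Section \ref{sec:applications}, we give real analytic, nearly round, and non-compact examples, together with a consequence for conformal changes of the metric.

\section{Closed Geodesics in a Twisted Solid Torus}\label{sec:model}

In this section $n\geq4$. Write $\R^{n-1}=\C\times\R^{n-3}$ and $x=(z,w)$. For $s\in\R$, let
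$$
A^s(z,w)=(e^{is}z,w).
$$
Since $\pi$ is irrational, $e^{ik}$ is not real for any integer $k\neq0$. The set
$$
Z=\{z=0\}\cup\{w=0\}
$$
is closed and invariant under every $A^s$. It has measure zero because $n-3\geq1$.

\begin{lem}\label{planar}
Let $x:\R\to\R^{n-1}$ satisfy $\ddot x=\lambda(t)x$ for a continuous real function $\lambda$. Suppose that $x(t+\ell)=A^kx(t)$ for all $t$, where $\ell>0$ and $k$ is a non-zero integer. Then $x(t)\in Z$ for all $t$.
\end{lem}

\begin{proof}
By uniqueness for linear differential equations, $x$ stays in the span of $x(0)$ and $\dot x(0)$. Fix $t$ and write $x(t)=(z,w)$. The three vectors $x(t)$, $A^kx(t)$, and $A^{2k}x(t)$ lie on the curve, so they are linearly dependent. Thus there is a non-zero real polynomial $P$ of degree at most two such that
$$
P(e^{ik})z=0\qquad\text{and}\qquad P(1)w=0.
$$
If $z$ and $w$ were both non-zero, then $P$ would have the three distinct roots $1$, $e^{ik}$, and $e^{-ik}$, which is impossible.
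\end{proof}

Let $h:[0,\infty)\to(0,\infty)$ be a function such that $h(|x|)$ is smooth on $\R^{n-1}$. Consider the metric
$$
g_h=|dx|^2+h(|x|)^2d\theta^2
$$
on $\R^{n-1}\times\R$. The isometry $(x,\theta)\mapsto(A^1x,\theta+1)$ generates a free and proper action of $\Z$. We denote the quotient by $Y$ and the induced metric again by $g_h$. The map $(x,\theta)\mapsto(A^{-\theta}x,\theta)$ identifies $Y$ with $\R^{n-1}\times\R/\Z$ as a smooth manifold. The function $r=|x|$ descends to $Y$, and the condition $x\in Z$ defines a closed subset of $Y$ of measure zero, which we also call $Z$. For an interval $I$,
\begin{equation}\label{volume}
\vol_{g_h}\{r\in I\}=\int_{|x|\in I}h(|x|)\,dx.
\end{equation}

Along a unit speed geodesic $(x(t),\theta(t))$, the momentum $p=h^2\dot\theta$ is constant, and
\begin{equation}\label{geodesic}
\ddot x=\frac{p^2h'(r)}{r\,h(r)^3}\,x,
\qquad
|\dot x|^2+\frac{p^2}{h(r)^2}=1.
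\end{equation}
Here $h'(r)/r$ extends continuously to $r=0$.

\begin{prop}\label{confined}
For every choice of $h$, all closed geodesics of $(Y,g_h)$ lie in $Z$.
\end{prop}

\begin{proof}
A closed geodesic of length $\ell$ lifts to a unit speed geodesic satisfying
$$
x(t+\ell)=A^kx(t),\qquad\theta(t+\ell)=\theta(t)+k
$$
for some integer $k$. Suppose that $k=0$. Since $\dot\theta=p/h^2$ has the sign of $p$, we get $p=0$. By \eqref{geodesic}, $x$ then moves along a straight line with unit speed, so it is not periodic. Therefore $k\neq0$, and Lemma \ref{planar} applies.
\end{proof}

\section{Proofs of Main Results}\label{sec:proofs}

We first record that a model metric can be inserted in $M$ at a bounded cost in volume, however large the model is.

\begin{lem}\label{gluing}
Let $g_0$ be a metric on $M$, let $W$ be a compact subset of an open set $B\subset M$, and let $g_W$ be a metric on a neighborhood of $W$. Then there is a metric $g$ on $M$ that equals $g_W$ near $W$, equals $g_0$ outside $B$, and satisfies
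$$
\vol_g(M\setminus W)\leq\vol_{g_0}(M)+1.
$$
\end{lem}

\begin{proof}
By outer regularity, there is an open set $O$ with $W\subset O\subset B$, contained in the domain of $g_W$, such that $O\setminus W$ has volume at most $1$ for the metric $g_W+g_0$. Let $\chi:M\to[0,1]$ be smooth, supported in $O$, and equal to $1$ near $W$. Set $g=\chi g_W+(1-\chi)g_0$. Then $g\leq g_W+g_0$ on $O$ and $g=g_0$ elsewhere, which gives the estimate.
\end{proof}

We now treat the geodesics that enter the model from outside. For $0<\delta<1$, consider the subsets
$$
W=\{r\leq3\},\qquad S=\{2-\delta<r<2\}
$$
of $Y$. The point of the next estimate is that it does not depend on the value $H$ of $h$ on the shell $S$.

\begin{lem}\label{crossing}
Suppose that $h=1$ near $r=0$ and near $r=3$, and that $h=H\geq2$ on $[2-\delta,2]$. Let $\gamma:[a,b]\to W$ be a unit speed geodesic with $r=3$ at both endpoints and $r<3$ in between. Then $\gamma$ spends time at most $5\sqrt\delta\,(b-a)$ in $S$.
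\end{lem}

\begin{proof}
Let $\rho(t)=|x(t)|^2$. By \eqref{geodesic},
$$
\ddot\rho=2\Bigl(1-\frac{p^2}{h(r)^2}\Bigr)+\frac{2p^2\,r\,h'(r)}{h(r)^3},
\qquad r=\sqrt\rho.
$$
The right-hand side is a smooth function of $\rho$ alone, since $h$ is constant near $0$. By uniqueness, $\rho$ is symmetric about each of its critical points. If it had two critical points $t_1<t_2$ in $(a,b)$, then repeated reflection would show that all of its values belong to $\rho([t_1,t_2])\subset[0,9)$. This contradicts $\rho(a)=9$. Hence $\rho$ has at most one critical point in $(a,b)$, and $\gamma^{-1}(S)$ consists of at most two intervals.

At $t=a$ we have $h=1$, so \eqref{geodesic} gives $|p|\leq1$. While $\gamma$ is in $S$, the curve $x$ therefore moves along a straight line with speed
$$
\sqrt{1-p^2/H^2}\geq\frac{\sqrt3}{2}.
$$
A straight segment in the Euclidean shell $\{2-\delta<|x|<2\}$ has length at most
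$$
2\sqrt{4-(2-\delta)^2}\leq4\sqrt\delta.
$$
Thus the total time spent in $S$ is at most $16\sqrt\delta/\sqrt3\leq10\sqrt\delta$. Finally, $r$ is $1$-Lipschitz, so $b-a\geq2$ whenever $\gamma$ meets $S$. The result follows.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\delta\in(0,1)$ with $5\sqrt\delta\leq\varepsilon$. Since $Y$ is diffeomorphic to a tubular neighborhood of a circle in $\R^n$, we may regard it as an open subset of $B$. Let $v_S$ and $v_W$ be the Euclidean volumes of $\{2-\delta<|x|<2\}$ and $\{|x|\leq3\}$ in $\R^{n-1}$.

Given $H\geq2$, choose a smooth function $h$ with values in $[1,H]$ that equals $H$ on $[2-\delta,2]$ and equals $1$ outside a small neighborhood of that interval. If the neighborhood is small enough, then Lemma \ref{crossing} applies and \eqref{volume} gives
$$
\vol_{g_h}(S)=Hv_S,\qquad\vol_{g_h}(W\setminus S)\leq v_W+1.
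$$
Let $g$ be the metric obtained from Lemma \ref{gluing} with $g_W=g_h$, and set
$$
U=S\setminus Z.
$$
This set is open. As $Z$ has measure zero,
$$
\vol_g(U)=Hv_S,\qquad\vol_g(M\setminus U)\leq\vol_{g_0}(M)+v_W+2.
$$
The second bound is independent of $H$. Hence $\vol_g(U)\geq(1-\varepsilon)\vol_g(M)$ once $H$ is large.

Let $\gamma$ be a closed geodesic of $g$. If $\gamma$ is contained in $W$, then it is a closed geodesic of $(Y,g_h)$. By Proposition \ref{confined} it lies in $Z$, and so $\mu_\gamma(U)=0$.

Every other closed geodesic can be parameterized as $\gamma:[0,\ell]\to M$ with both endpoints outside $W$. The same is true of a geodesic with endpoints outside $B$. The set of times at which such a geodesic lies in the interior of $W$ is a disjoint union of open intervals $(a_j,b_j)$, with $\gamma(a_j),\gamma(b_j)\in\partial W$. Applying Lemma \ref{crossing} to each of them, we obtain
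$$
\mu_\gamma(U)\leq\mu_\gamma(S)\leq\frac{5\sqrt\delta}{\ell}\sum_j(b_j-a_j)\leq\varepsilon.\qedhere
$$
\end{proof}

For Theorem \ref{low}, let $n\geq2$, let $a>0$ be irrational, and consider
$$
Q=\bigl[-\tfrac32,\tfrac32\bigr]\times S^{n-1},
\qquad
g_a=du^2+a^2\cos^2u\;g_{S^{n-1}}.
$$
Since $\frac32<\frac\pi2$, the metric is defined on a slightly larger band. Let $U_Q=\{0<|u|<\frac34\}$.

\begin{lem}\label{band}
Suppose that a closed Riemannian $n$-manifold contains an isometric copy of $(Q,g_a)$. Then $\mu_\gamma(U_Q)\leq\frac12$ for each of its closed geodesics $\gamma$.
\end{lem}

\begin{proof}
A geodesic arc in $Q$ stays in the totally geodesic band over some great circle of $S^{n-1}$. If $\varphi\in\R/2\pi\Z$ is the angle on this circle, the band has the metric $du^2+a^2\cos^2u\,d\varphi^2$. It is locally isometric to the unit sphere with latitude $u$ and longitude $a\varphi$, so the arc develops onto a great circle.

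Suppose first that $\gamma$ is contained in $Q$. If $u$ does not vanish identically along $\gamma$, then $u$ has least period $2\pi$, and $\varphi$ changes by $\pm2\pi/a$ during each period, always with the same sign. This is impossible for a closed curve, because $a$ is irrational. Hence $\gamma$ lies in $\{u=0\}$ and misses $U_Q$.

Otherwise, consider a maximal arc of $\gamma$ in the interior of $Q$. It develops onto an arc of a great circle that reaches the latitudes $\pm\frac32$. It therefore runs monotonically from one boundary component of $Q$ to the other. By Clairaut's relation,
$$
|\dot u|=\sqrt{1-c^2/\cos^2u}
$$
for a constant $c$. This is a non-increasing function of $|u|$. The arc thus spends no more time in $\{|u|<\frac34\}$ than in $\{\frac34<|u|<\frac32\}$. Summing over the arcs proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{low}]
Fix a metric $g_0$ on $M$, embed $Q$ as a spherical shell in a coordinate ball, and apply Lemma \ref{gluing} to $g_a$. By Lemma \ref{band}, it only remains to estimate the volume of $U=U_Q$. Since $\cos^{n-2}u$ is non-increasing on $[0,\frac\pi2]$,
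\begin{equation}\label{fraction}
\frac{\vol(U_Q)}{\vol(Q)}
\geq\frac{\int_0^{3/4}\cos^{n-1}u\,du}{\int_0^{\pi/2}\cos^{n-1}u\,du}
\geq\frac{\int_0^{3/4}\cos u\,du}{\int_0^{\pi/2}\cos u\,du}
=\sin\tfrac34>\tfrac23.
\end{equation}
The volume of $Q$ is proportional to $a^{n-1}$, while that of $M\setminus Q$ is at most $\vol_{g_0}(M)+1$. Any sufficiently large irrational $a$ gives the result.
\end{proof}

\section{Applications}\label{sec:applications}

The metrics of Theorem \ref{main} were built with cutoff functions. Since Lemma \ref{planar} places no condition on the warping function, these can be avoided on a suitable manifold.

\begin{cor}\label{analytic}
Let $n\geq4$ and $\varepsilon>0$. Then $S^1\times S^{n-1}$ has a real analytic metric and an open set $U$ containing at least the fraction $1-\varepsilon$ of the volume, such that $\mu_\gamma(U)\leq\varepsilon$ for every closed geodesic $\gamma$.
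\end{cor}

\begin{proof}
Write the points of $S^{n-1}\subset\R\times\R^{n-1}$ as $y=(s,x)$. For $K>0$, let
$$
h(s)=\exp\bigl(-K(s-\tfrac12)^2\bigr).
$$
Give $S^{n-1}\times\R$ the metric $g_{S^{n-1}}+h(s)^2d\theta^2$, and divide by the isometry $(s,x,\theta)\mapsto(s,A^1x,\theta+1)$. As in Section \ref{sec:model}, the quotient is analytically diffeomorphic to $S^1\times S^{n-1}$. Along a geodesic, $p=h^2\dot\theta$ is constant and
$$
\ddot y=-|\dot y|^2y+\frac{p^2h'(s)}{h(s)^3}\bigl((1,0)-sy\bigr).
$$
In particular, $\ddot x$ is a scalar multiple of $x$. Suppose that $\theta$ increases by $k$ along a closed geodesic. If $k\neq0$, then the geodesic lies in $\{x\in Z\}$ by Lemma \ref{planar}. If $k=0$, then $p=0$, and $y$ traverses a great circle with unit speed.

For $0<\delta\leq\frac14$, let $U=\{|s-\frac12|<\delta,\ x\notin Z\}$. On a great circle, $s=b\cos(t-t_0)$ for some $b\in[0,1]$. If the circle meets $U$, then $b\geq\frac14$, and so the condition $|s-\frac12|<\delta$ confines $\cos(t-t_0)$ to an interval of length at most $8\delta$. By uniform continuity of $\arccos$, we can choose $\delta$, independently of $K$, so that every great circle spends at most the fraction $\varepsilon$ of its length in $U$. Finally, the projection of the volume measure to the variable $s$ has density proportional to $h(s)(1-s^2)^{(n-3)/2}$. It concentrates at $s=\frac12$ as $K\to\infty$, and $\{x\in Z\}$ has measure zero.
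\end{proof}

The failure of equidistribution is also compatible with arbitrarily strong pinching.

\begin{cor}\label{round}
For every $n\geq2$, each $C^\infty$-neighborhood of the round metric on $S^n$ contains a metric whose closed geodesics do not equidistribute.
\end{cor}

\begin{proof}
Let $\chi$ be a smooth function that equals $1$ on $[-\frac32,\frac32]$ and has compact support in $(-\frac\pi2,\frac\pi2)$. For small irrational $\eta$, the metric
$$
du^2+(1+\eta\chi(u))^2\cos^2u\;g_{S^{n-1}}
$$
is smooth on $S^n$ and contains $(Q,g_{1+\eta})$. It converges smoothly to the round metric as $\eta\to0$. The fraction of the total volume in $U_Q$ converges to the first quotient of integrals in \eqref{fraction}, which exceeds $\frac23$. Now apply Lemma \ref{band}.
\end{proof}

If compactness is relaxed to finiteness of the volume, the model needs no gluing, and the closed geodesics miss a set of full measure altogether.

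\begin{cor}\label{finite}
For every $n\geq4$, there is a complete real analytic metric of finite volume on $S^1\times\R^{n-1}$ whose closed geodesics all lie in a closed set of measure zero.
\end{cor}

\begin{proof}
Take $(Y,g_h)$ with $h(r)=e^{-r^2}$. It is complete because $r$ is proper and $1$-Lipschitz, and its volume is finite by \eqref{volume}. Proposition \ref{confined} gives the conclusion.
\end{proof}

We close by returning to the comparison of lengths with volume. If the closed geodesics of $g$ equidistribute, then a conformal change $f^2g$ that shortens none of them cannot decrease the volume. Indeed, the mean of $f$ is then at least $1$, and so is the mean of $f^n$, by H\"older's inequality. In general, nothing of this kind survives, even with a constant depending on the manifold.

\begin{cor}\label{conformal}
Let $n\geq4$ and $K\geq1$. Then $M$ carries conformal metrics $g$ and $g'$ such that
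$$
\vol_{g'}(M)\leq K^{-1}\vol_g(M),
$$
while every closed geodesic of $g$ is at least $K$ times as long for $g'$ as it is for $g$.
\end{cor}

\begin{proof}
Choose $\varepsilon\in(0,\frac12)$ with $3\varepsilon(2K)^n\leq K^{-1}$, and let $g$ and $U$ be given by Theorem \ref{main}. Take a compact set $E\subset U$ with $\vol_g(E)\geq(1-2\varepsilon)\vol_g(M)$. Let $f:M\to(0,2K]$ be smooth, with $f=2K$ outside $U$ and $f^n\leq\varepsilon$ on $E$, and set $g'=f^2g$. Then
$$
\vol_{g'}(M)\leq\bigl(\varepsilon+2\varepsilon(2K)^n\bigr)\vol_g(M)\leq K^{-1}\vol_g(M).
$$
The length of a closed geodesic $\gamma$ of $g$ is multiplied by $\int f\,d\mu_\gamma\geq2K(1-\varepsilon)\geq K$.
\end{proof}

\end{document}
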